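\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dout}{\partial_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[A sharp criterion for anchored expansion]{A sharp density criterion for anchored expansion of hyperbolic Delaunay graphs}
\author{Claude}
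\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Krauz and Paquette proved that a discrete subset of real hyperbolic space has an anchored nonamenable Delaunay graph if it satisfies a density condition and a vacancy condition. We replace these by one weaker condition, anchored bounded density across holes, which is sufficient for every set with full limit set. It is also necessary up to an arbitrarily small displacement of the points, and so it is equivalent to anchored nonamenability on an open dense set of such configurations. This determines the role of each of the two original conditions and answers a question of these authors. The criterion applies to Poisson and determinantal processes with decaying intensity, for which the vacancy condition fails.

The criterion is valid in a symmetric space of noncompact type exactly when the rank $r$ is one. In general it gives the anchored isoperimetric profile $n/\log^{r-1}n$, and this is optimal in every such space.
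\end{abstract}
\maketitle

\section{Introduction}

Since Kesten's thesis \cite{Kesten}, the linear isoperimetric inequality has been a basic link between the geometry of a graph and its random walk. Real hyperbolic space $\Hd$, $d\geq 2$, satisfies such an inequality, and one may ask which of its discrete approximations inherit it. Cocompact lattices do. By \cite{BW}, so does every set that is both \emph{coarsely dense} (within bounded distance of every point) and \emph{coarsely discrete} (with boundedly many points in each unit ball).

A Poisson process is neither, and its Delaunay graph contains arbitrarily large pieces that look Euclidean. Such pieces lie far from any given vertex, and anchored expansion \cite{Thomassen,BLS,Virag} is designed to discount them. For a set $V$ of vertices in an infinite connected graph, write $\dout V$ for the set of vertices of $V$ that are adjacent to the complement of $V$. The graph is \emph{anchored nonamenable} if
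\begin{equation}\label{eq:anchored}
 \inf\Bigl\{\frac{|\dout V|}{|V|} : V \text{ finite and connected},\ \rho\in V\Bigr\}>0
\end{equation}
for one, and hence for every, vertex $\rho$.

Benjamini, Krauz and Paquette \cite{BKP} proved \eqref{eq:anchored} for the Delaunay graph of any subset of $\Hd$ which, on average, is neither too crowded nor too sparse. They asked whether the first condition is necessary, and they suggested that the second might be superfluous. We show that both statements are false as they stand. Both become true once crowding is measured along sets that may jump across empty balls, and a nowhere dense family of configurations is set aside.

\subsection{Delaunay graphs, density and vacancy}

A \emph{configuration} is an infinite, locally finite set $\PP\subset\Hd$, in which we fix an anchor $\rho$. We write $\dist$ for the metric and put $\delta(z)=\dist(z,\PP)$. The closed balls $\overline B(z,\delta(z))$, $z\in\Hd$, are the \emph{holes} of $\PP$. The \emph{Voronoi cell} of $x\in\PP$ is $\{z:\dist(z,x)=\delta(z)\}$. Two points of $\PP$ are adjacent in the \emph{Delaunay graph} if their cells meet, that is, if they belong to a common hole. We call $\PP$ anchored nonamenable when this graph is.

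We say that $\PP$ has \emph{full limit set} if it accumulates at every point of the ideal boundary, or equivalently if it meets every half-space. This holds whenever all Voronoi cells are bounded, since an empty half-space produces an empty horoball with a point of $\PP$ on its boundary. It also holds almost surely for every nonempty stationary point process (Lemma~\ref{lem:stationary}). We allow unbounded cells and vertices of infinite degree.

Fix the Voronoi tessellation $\Gamma$ of an orbit of a cocompact lattice. We call its closed cells \emph{tiles} and their nuclei \emph{centers}. A tile is \emph{occupied} if it meets $\PP$. An \emph{animal} is a finite set of tiles with connected union. Let $A$ be a tile containing $\rho$, and let $\mathcal L_A$ be the family of animals containing $A$. Following \cite{BKP}, $\PP$ has \emph{anchored bounded density} if
\begin{equation}\label{eq:density}
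 \sup_{J\in\mathcal L_A}\frac{|\PP\cap\bigcup J|}{|J|}<\infty,
\end{equation}
and it has \emph{anchored bounded vacancy} if for some $M>0$
\begin{equation}\label{eq:vacancy}
 \inf_{J\in\mathcal L_A}\frac{|\{B\in\Gamma : B\text{ occupied},\ \dist(B,\bigcup J)\le M\}|}{|J|}>0.
\end{equation}
(In \cite{BKP} animals are connected through facets. This gives the same two conditions, since intersecting tiles are joined by a boundedly long chain of tiles that share facets.) The main theorem of that paper, \cite[Theorem 1.1]{BKP}, is that \eqref{eq:density} and \eqref{eq:vacancy} together imply \eqref{eq:anchored}.

\subsection{Main result}

Call two occupied tiles \emph{linked} if some hole is within distance $1$ of both. Let $\mathcal H_A$ be the family of finite sets of occupied tiles that contain $A$ and are connected by links. We say that $\PP$ has \emph{anchored bounded density across holes} if
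\begin{equation}\label{eq:holes}
 \sup_{J\in\mathcal H_A}\frac{|\PP\cap\bigcup J|}{|J|}<\infty.
\end{equation}
This does not restrict the size of the holes. For example, it holds for every coarsely discrete set.

An \emph{$\eps$-perturbation} of $\PP$ is the image of $\PP$ under an injective map that moves each point by at most $\eps$. Taking the sets of $\eps$-perturbations as basic neighborhoods defines the \emph{uniform topology} on configurations.

\begin{theorem}\label{thm:main}
Let $\PP\subset\Hd$ be a configuration with full limit set.
\begin{enumerate}
\item If $\PP$ has anchored bounded density across holes, then $\PP$ is anchored nonamenable, and so is each of its $R$-perturbations, for every $R<\infty$.
\item If it does not, then for every $\eps>0$ there are an $\eps$-perturbation $\PP'$ of $\PP$ and an $\eps'>0$ such that no $\eps'$-perturbation of $\PP'$ is anchored nonamenable.
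\end{enumerate}
In particular, \eqref{eq:anchored} and \eqref{eq:holes} are equivalent on a set which is open and dense, in the uniform topology, among the configurations with full limit set.
\end{theorem}

Thus any sufficient condition that survives small displacements of the points must imply \eqref{eq:holes}. The next theorem shows that Theorem~\ref{thm:main} contains the theorem of \cite{BKP}. It also shows that \eqref{eq:vacancy} is exactly what is needed if one wishes to use \eqref{eq:density} in place of \eqref{eq:holes}. Note that \eqref{eq:vacancy} depends on $\PP$ only up to finite Hausdorff distance.

\begin{theorem}\label{thm:two}
Let $\PP\subset\Hd$ be a configuration.
\begin{enumerate}
\item Conditions \eqref{eq:density} and \eqref{eq:vacancy} together imply that $\PP$ has full limit set and satisfies \eqref{eq:holes}. Condition \eqref{eq:holes} implies \eqref{eq:density}.
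\item Suppose that $\PP$ has full limit set and satisfies \eqref{eq:density} but not \eqref{eq:vacancy}. Then for every $\eps>0$, some configuration within Hausdorff distance $\eps$ of $\PP$ satisfies \eqref{eq:density} and is not anchored nonamenable.
\end{enumerate}
\end{theorem}

The following settles \cite[Question 1.5]{BKP} and the suggestion that precedes it.

\begin{corollary}\label{cor:examples}
For every $d\geq2$ there are configurations in $\Hd$, with all Voronoi cells bounded, which
\begin{enumerate}
\item[(a)] are anchored nonamenable but lack anchored bounded vacancy;
\item[(b)] have anchored bounded density but are not anchored nonamenable;
\item[(c)] are anchored nonamenable but lack anchored bounded density.
\end{enumerate}
\end{corollary}

By (c), the perturbation in Theorem~\ref{thm:main}(2) cannot be avoided. Nor can the assumption on the limit set be deleted from part (1): equally spaced points on a geodesic satisfy \eqref{eq:holes}, and their Delaunay graph is a path.

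The new condition can be checked for random sets outside the scope of \cite{BKP}. Fix a point $o\in\Hd$.

\begin{theorem}\label{thm:ppp}
Let $\lambda>0$, let $L:[0,\infty)\to[1,\infty)$ be nondecreasing and concave, and suppose that $d\mu(x)=\lambda e^{-L(\dist(o,x))}\,d\!\Vol(x)$ has infinite mass. Let $\Pi$ be a Poisson process, or a determinantal process with locally trace class Hermitian kernel, with intensity measure $\mu$. Almost surely, $\Pi$ has full limit set, satisfies \eqref{eq:holes}, and is anchored nonamenable. Moreover,
\[
 \liminf_{|V|\to\infty}\frac{|\dout V|}{|V|}\geq c(d,\lambda)>0
\]
along connected sets $V\ni\rho$, with a constant that does not depend on $L$.
\end{theorem}

Constant $L$ gives \cite[Corollary 1.2]{BKP}, now with an expansion constant that stays bounded below as the intensity tends to $0$. For unbounded $L$, condition \eqref{eq:vacancy} fails almost surely (Remark~\ref{rem:fails}).

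\subsection{The role of the rank}

The definitions above make sense in any Riemannian symmetric space $\M$ of noncompact type, since cocompact lattices exist there \cite{Borel}. Full limit set now means accumulation at every point of the visual boundary.

\begin{theorem}\label{thm:rank}
Let $\M$ be a symmetric space of noncompact type and rank $r$.
\begin{enumerate}
\item If $r=1$, then Theorem~\ref{thm:main} holds in $\M$.
\item If $\PP\subset\M$ has full limit set and satisfies \eqref{eq:holes}, then there is $c>0$ such that all finite connected $V\ni\rho$ satisfy
\[
 |\dout V|\geq c\,\frac{|V|}{\log^{r-1}(1+|V|)}.
\]
\item There is a coarsely discrete $\PP\subset\M$ with full limit set and bounded Voronoi cells that has connected subsets $V_n\ni\rho$ with $|V_n|\to\infty$ and $|\dout V_n|\le C|V_n|/\log^{r-1}|V_n|$. In particular, Theorem~\ref{thm:main}(1) fails if $r\geq2$.
\end{enumerate}
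\end{theorem}

\subsection{Related work and discussion}

\subsubsection*{Earlier results}
Anchored expansion of the Poisson--Delaunay graph was first proved in the hyperbolic plane \cite{BPP}, in the stronger form in which vertices are weighted by their degrees. Paquette \cite{Paquette} proved a weaker property, invariant nonamenability, for stationary processes in nonamenable symmetric spaces. More recent work on these graphs concerns percolation in higher rank \cite{GR} and harmonic measure \cite{Sakamoto}. We know of no earlier converse to the theorem of \cite{BKP}.

\subsubsection*{The methods and their sources}
Sufficiency rests on a lower bound for $|\dout V|$ in terms of the number of tiles met by $V$. For configurations in $\Hd$ with bounded cells this bound is \cite[Lemma 3.1]{BKP}, where it is deduced from the convex hull estimate of Benjamini and Eldan \cite{BE}. In that case Theorem~\ref{thm:main}(1) is a short deduction from it. We instead integrate a maximum principle for the Poisson kernel, which also handles unbounded cells and all ranks. The first assertion of Theorem~\ref{thm:two}(1), and the union bounds over animals in Section~\ref{sec:ppp}, follow arguments in \cite{BKP}. The main new work is in the converse statements and in Theorems~\ref{thm:ppp} and~\ref{thm:rank}.

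The maximum principle is a form of the greedy routing property of Delaunay graphs (see \cite{BM}). Lemma~\ref{lem:halfspaces} is an elementary relative of a lemma of Benjamini and Schramm \cite{BS} and of its hyperbolic form, due to Hutchcroft \cite{Hutchcroft}. The logarithm in Theorem~\ref{thm:rank} is analogous to the one in the strong maximal theorem for rectangles \cite{JMZ}.

\subsubsection*{Other questions}
Our results concern the vertex inequality \eqref{eq:anchored}. They leave two natural problems open.

\begin{question}
Is there a counterpart of Theorem~\ref{thm:main} for degree-weighted anchored expansion? Is there one for configurations with an arbitrary limit set?
\end{question}

\subsubsection*{Organization}
Section~\ref{sec:max} contains the maximum principle. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:coarse} and~\ref{sec:perturb}. Section~\ref{sec:two} proves Theorem~\ref{thm:two} and Corollary~\ref{cor:examples}, Section~\ref{sec:ppp} treats point processes, and Section~\ref{sec:rank} treats general symmetric spaces.

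Throughout, $D$ is the diameter of a tile, $\I(U)$ is the set of tiles meeting a set $U$, and $\pi(z)$ is a point of $\PP$ nearest to $z$. Balls $B(z,r)$ are open. Constants $c,C>0$ may change from line to line. We freely use that a ball of fixed radius meets boundedly many tiles, and that a connected finite union of curves of total length $t$ meets at most $C(1+t)$ tiles.

\section{A maximum principle for Voronoi complexes}\label{sec:max}

The first two lemmas hold in every $\M$. By the triangle inequality, a Voronoi cell contains the geodesic from its nucleus to any of its points. We begin with a standard fact.

\begin{lemma}\label{lem:ball}
The points of $\PP$ in any open or closed ball induce a connected subgraph of the Delaunay graph.
\end{lemma}
\begin{proof}
Let $z$ be the center and let $x\in\PP$ lie in the ball. If the cell of $y$ contains a point $u$ of the segment $[x,z]$, then $\dist(y,z)\le\dist(x,u)+\dist(u,z)=\dist(x,z)$. So the segment is covered by finitely many closed cells whose nuclei lie in the ball. As the segment is connected, these nuclei contain a Delaunay path from $x$ to $\pi(z)$.
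\end{proof}

For a boundary point $\xi$, let $b_\xi(x)=\lim_{y\to\xi}(\dist(y,x)-\dist(y,o))$ be the Busemann function.

\begin{lemma}\label{lem:max}
If $\PP$ has full limit set and $V\subset\PP$ is finite and nonempty, then $\min_V b_\xi=\min_{\dout V}b_\xi$ for every boundary point $\xi$.
\end{lemma}
\begin{proof}
Let $y\in\PP\setminus V$, and let $x$ be a point of $V$ nearest to $y$. Then $x$ is also a point of $V$ nearest to each $u\in[x,y]$. The function $\dist(u,x)-\dist(u,\PP\setminus V)$ is negative at $u=x$ and positive at $u=y$. At a zero of it, the cell of $x$ meets the cell of a point outside $V$. Hence $x\in\dout V$, and $\dist(y,V)=\dist(y,\dout V)$. Subtract $\dist(y,o)$ and let $y\to\xi$ in $\PP$.
\end{proof}

We now specialize to $\Hd$.

\begin{lemma}\label{lem:halfspaces}
There are $c,C_0>0$ such that every finite $V\subset\Hd$ has a subset $V_0$, with $|V_0|\geq c|\I(V)|$, for which there are pairwise disjoint open half-spaces $H_x$ and points $q_x\in\partial H_x$ with $\dist(x,q_x)\le C_0$, $x\in V_0$.
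\end{lemma}
\begin{proof}
Partition the upper half-space model into the boxes $Q\times[s,2s)$, where $Q\subset\R^{d-1}$ is a half-open dyadic cube and $s$ is its side length. These boxes are isometric and bounded. So the family $\mathcal Q$ of cubes whose boxes meet $V$ has at least $c|\I(V)|$ members.

Call $Q\in\mathcal Q$ \emph{free} if one of its $2^{d-1}$ dyadic children, say $Q'$, contains no member of $\mathcal Q$. Ordered by inclusion, $\mathcal Q$ is a finite forest. Its leaves are free, and a member that is not free has at least two immediate descendants. Hence at least half of the members are free. For distinct free $Q_1,Q_2$, the cubes $Q_1',Q_2'$ are disjoint: an inclusion $Q_1'\subset Q_2'$ would be strict, and would force $Q_1\subset Q_2'$.

For each free $Q$, put one point $x\in V$ from its box into $V_0$. Let $H_x$ be the open Euclidean half-ball whose base is inscribed in $Q'$, and let $q_x$ be the highest point of its boundary.
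\end{proof}

\begin{proposition}\label{prop:boundary}
There is $c>0$ such that $|\dout V|\geq c|\I(V)|$ for every $\PP\subset\Hd$ with full limit set and every finite $V\subset\PP$.
\end{proposition}
\begin{proof}
Let $\nu_x$ be the visual probability measure on the boundary as seen from $x$. Its density with respect to $\nu_o$ is the Poisson kernel $P(x,\xi)=e^{-(d-1)b_\xi(x)}$. By Lemma~\ref{lem:max},
\[
 |\dout V|=\int\sum_{x\in\dout V}P(x,\xi)\,d\nu_o(\xi)\geq\int\max_{x\in V}P(x,\xi)\,d\nu_o(\xi).
\]
The half-spaces of Lemma~\ref{lem:halfspaces} determine disjoint open caps $\Theta_x$ in the boundary, so the right side is at least $\sum_{x\in V_0}\nu_x(\Theta_x)$. Since $\nu_{q_x}(\Theta_x)=\frac12$ and $b_\xi$ is $1$-Lipschitz, each term is at least $\frac12e^{-(d-1)C_0}$.
\end{proof}

\section{Coarse Delaunay graphs}\label{sec:coarse}

The two lemmas of this section hold in every $\M$. For $M\geq0$ and $x,y\in\PP$, write $x\sim_M y$ if there is a point $z$, called a \emph{witness}, with
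\[
 \max\{\dist(z,x),\dist(z,y)\}\le\delta(z)+M.
\]
A subset of $\PP$ is \emph{$M$-connected} if it is connected under this relation. The case $M=0$ is the Delaunay graph. Since $\delta$ is $1$-Lipschitz, for any points $u,v$ we have
\begin{equation}\label{eq:near}
 \pi(u)\sim_{2\dist(u,v)}\pi(v),
\end{equation}
with witness $u$. For the same reason, $\dist(u,x)-\delta(u)$ is nondecreasing as $u$ moves away from $x$ along a geodesic. So if $z$ witnesses $x\sim_M y$, then
\begin{equation}\label{eq:segment}
 \dist(u,x)\le\delta(u)+M\qquad\text{for all }u\in[x,z].
\end{equation}

All positive values of $M$ give comparable graphs.

\begin{lemma}\label{lem:subdivide}
Let $M,\eta>0$. If $x\sim_M y$, then $x$ and $y$ are joined by a path of at most $2\lceil M/\eta\rceil$ steps of the relation $\sim_\eta$.
\end{lemma}
\begin{proof}
Let $z$ be a witness, and let $\gamma$ be the unit speed geodesic from $x$ to $z$. The continuous function $g(t)=t-\delta(\gamma(t))$ is nondecreasing, with values in $[0,M]$. With $n=\lceil M/\eta\rceil$, choose $0=t_0\le\dots\le t_n=\dist(x,z)$ such that $g(t_i)-g(t_{i-1})\le\eta$, and put $x_i=\pi(\gamma(t_i))$. Then
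\[
 \dist(x_{i-1},\gamma(t_i))\le\delta(\gamma(t_{i-1}))+t_i-t_{i-1}=\delta(\gamma(t_i))+g(t_i)-g(t_{i-1}),
\]
so $x_{i-1}\sim_\eta x_i$. This joins $x$ to $\pi(z)$, and the same can be done for $y$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Condition \eqref{eq:holes} holds if and only if, for every $M\geq0$,
\begin{equation}\label{eq:holesM}
 \sup\Bigl\{\frac{|V|}{|\I(V)|}: V\subset\PP\text{ finite and $M$-connected},\ \rho\in V\Bigr\}<\infty.
\end{equation}
It does not depend on the anchor, and it is preserved by $R$-perturbations for every $R$.
\end{lemma}
\begin{proof}
Assume \eqref{eq:holes}, and let $V\ni\rho$ be finite and $M$-connected. Join two tiles of $\I(V)$ if they contain points $x,y\in V$, possibly equal, with $x\sim_M y$. This graph is connected. For each edge of a spanning tree, apply Lemma~\ref{lem:subdivide} with $\eta=1$, and add a tile containing each point of the resulting path. We obtain $J\in\mathcal H_A$ with $V\subset\bigcup J$ and $|J|\le C(M)|\I(V)|$. This gives \eqref{eq:holesM}.

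Conversely, if $J\in\mathcal H_A$, then $V=\PP\cap\bigcup J$ is $(D+1)$-connected and $|\I(V)|\le C|J|$. So \eqref{eq:holesM} implies \eqref{eq:holes}.

Changing the anchor amounts to adding a fixed path to $V$. An $R$-perturbation changes $\delta$ by at most $R$. Hence it and its inverse take $M$-connected sets to $(M+2R)$-connected sets, and they change $|\I(V)|$ by a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:holesM} with $M=0$ and Proposition~\ref{prop:boundary}, every finite connected $V\ni\rho$ has $|V|\le C|\I(V)|\le C'|\dout V|$. Both \eqref{eq:holes} and the limit set are preserved by $R$-perturbations.
\end{proof}

\section{Perturbations that destroy expansion}\label{sec:perturb}

In this section the ambient space is $\Hd$ or any other rank one symmetric space of noncompact type. If \eqref{eq:holes} fails, then there are crowded sets that are connected in a coarse Delaunay graph. We must make them connected in the true Delaunay graph, and then hide most of their points from the outside.

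For the first step we would like to push points into the holes that they border. The difficulty is that a point may border several holes. Negative curvature resolves this: from most points on the boundary of a ball, the direction to the center is close to the direction to any fixed ideal point. So all points can be pushed the same way.

Fix $\eps\in(0,1)$ and a boundary point $\omega$, and put $\eta=\eps/40$. Let $x^+$ be the point at distance $4\eta$ from $x$ on the ray $[x,\omega)$. The \emph{top} of $B(z,r)$ is the point at distance $r$ from $z$ on $[z,\omega)$. We say that $B(z,r)$ \emph{captures} $x$ if $\dist(x^+,z)\le r-\eta$. Constants in this section may depend on $\eps$.

\begin{lemma}\label{lem:push}
There is $\ell\geq1$ with the following property. If $r\le\dist(x,z)\le r+\eta$ and $x$ is at distance at least $\ell$ from the top of $B(z,r)$, then $B(z,r)$ captures $x$.
\end{lemma}
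\begin{proof}
Choose $\theta>0$ so that two unit speed geodesics leaving a point at angle less than $\theta$ are within $2\eta$ of each other at time $4\eta$. The curvature is bounded above by a negative constant. So by comparison \cite[Chapter II.1]{BH}, there is $C_1$ such that a vertex of angle at least $\theta$ in a possibly ideal triangle is within $C_1$ of the opposite side. Put $\ell=2C_1+1$.

We have $\dist(x,z)\geq4\eta$, as otherwise $x$ is within $8\eta$ of the top. If the angle at $x$ between $z$ and $\omega$ were at least $\theta$, then $x$ would be within $C_1$ of $[z,\omega)$, hence within $2C_1+\eta$ of the top. So the angle is less than $\theta$. It follows that $\dist(x^+,z)\le\dist(x,z)-4\eta+2\eta\le r-\eta$.
\end{proof}

A \emph{chain} from $x$ to $y$ consists of points $x=x_0,x_1,\dots,x_n=y$ and $n$ balls, of which the $i$-th captures both $x_{i-1}$ and $x_i$.

\begin{lemma}\label{lem:chain}
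There is $C$ such that the following holds for every $\eps$-separated configuration $Y$. If $x\sim_\eta y$ in $Y$, then there is a chain from $x$ to $y$ with points in $Y$ and at most $C$ balls, each of which contains at most $C$ points of $Y$.
\end{lemma}
\begin{proof}
Let $z$ be a witness, let $r=\dist(z,Y)$, and let $p$ be the top of $B(z,r)$. If $x,y\notin B(p,\ell)$, then the empty ball $B(z,r)$ captures both. If $x,y\in B(p,\ell)$, then $B(p,\ell+1)$ captures both. So we may assume that $\dist(x,p)<\ell\le\dist(y,p)$.

Put $Z=Y\setminus B(p,2\ell+1)$. Let $\gamma$ be the unit speed geodesic from $p$ to $z$, and for $t\in[0,r]$ set
\[
 g(t)=\dist(\gamma(t),Z)-t,\qquad B_t=B(\gamma(t),t+g(t)).
\]
The function $g$ is continuous and nonincreasing, with $g(0)\geq2\ell+1$ and $g(r)\geq0$. The top of $B_t$ is at distance $g(t)$ from $p$. Also $Y\cap B_t\subset Y\cap B(p,2\ell+1)$, which has boundedly many points. The ball $B(z,r)$ captures $y$, and so does the concentric ball $B_r$, which contains it.

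Let $t_0$ be the largest $t\in[0,r]$ with $g(t)\geq\ell+1$. Then $B_{t_0}$ captures $x$, because $\dist(x^+,\gamma(t_0))\le t_0+\ell+4\eta$. If $t_0=r$, we are done. Otherwise $g(t_0)=\ell+1$, and we choose $t_0<t_1<\dots<t_n=r$ with $g(t_{i-1})-g(t_i)\le\eta$ and $n\le\lceil(\ell+1)/\eta\rceil$.

For $1\le i\le n$, let $x_i$ be a point of $Z$ nearest to $\gamma(t_{i-1})$. It lies on the boundary of $B_{t_{i-1}}$, and
\[
 t_i+g(t_i)\le\dist(x_i,\gamma(t_i))\le t_i+g(t_{i-1})\le t_i+g(t_i)+\eta.
\]
Its distance from the tops of $B_{t_{i-1}}$ and $B_{t_i}$ is at least $(2\ell+1)-(\ell+1)=\ell$. By Lemma~\ref{lem:push}, both balls capture $x_i$. Thus the points $x,x_1,\dots,x_n,y$ and the balls $B_{t_0},\dots,B_{t_n}$ form a chain.
\end{proof}

Now suppose that $\PP$ does not satisfy \eqref{eq:holes}. Let $Y\ni\rho$ be a maximal $\eps$-separated subset of $\PP$. Choose a map $\phi:\PP\to Y$ that fixes $Y$ and moves each point by less than $\eps$. For $U\subset Y$, put $m(U)=|\phi^{-1}(U)|$, and write $m(y)=m(\{y\})$. The next lemma finds a crowded set without using the points of a given finite set $F$, whose positions will already have been decided.

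\begin{lemma}\label{lem:heavy}
Let $k\geq1$, and let $F\subset Y$ be finite with $\rho\in F$. There are finite sets $U\subset W\subset Y\setminus F$ and a finite family $\mathcal B$ of balls such that
\begin{enumerate}
\item[(i)] $m(U)\geq k(|F|+|W|)$;
\item[(ii)] $Y\cap B\subset F\cup W$ for all $B\in\mathcal B$;
\item[(iii)] each point of $U$ is joined to $\rho$ by a chain with points in $W\cup\{\rho\}$ and balls in $\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y'=Y\setminus F$ and fix $y_0\in Y'$. Modify $\phi$ to a map $\phi':\PP\to Y'$ by sending the finite set $\phi^{-1}(F)$ to $y_0$. Then $\phi'$ moves points by at most some $R<\infty$.

By Lemma~\ref{lem:equiv}, for some $M$ there are finite $M$-connected sets $V\ni\rho$ with $|V|/|\I(V)|$ arbitrarily large. For such a set, put $U=\phi'(V)$. Then
\[
 y_0\in U,\qquad |U|\le C|\I(V)|,\qquad m(U)\geq|V|-m(F).
\]
Since $\dist(\cdot,Y')\geq\delta$, the set $U$ is $(M+R)$-connected in the configuration $Y'$. Take a spanning tree of $U$. Working in $Y'$, subdivide each of its edges by Lemma~\ref{lem:subdivide}, and replace each resulting step by a chain from Lemma~\ref{lem:chain}. Let $\mathcal B$ consist of the balls of these chains together with $B(\rho,\dist(\rho,y_0)+1)$, which captures $\rho$ and $y_0$. Let $W$ consist of $U$, the points of these chains, and the points of $Y'$ that lie in a ball of $\mathcal B$.

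Then (ii) and (iii) hold, and $|W|\le C'|\I(V)|$ with $C'$ independent of $V$. So (i) holds once $|V|/|\I(V)|$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{Pushing.} Start with $F_0=\{\rho\}$. For $k\geq1$, let $U_k,W_k,\mathcal B_k$ be given by Lemma~\ref{lem:heavy} with $F=F_{k-1}$. Let $F_k$ be the union of $F_{k-1}$, $W_k$, and the points of $Y$ within distance $1$ of a ball in $\mathcal B_k$. For $y\in Y$, put $y^*=y^+$ if $y\in\{\rho\}\cup\bigcup_kW_k$, and $y^*=y$ otherwise. We claim that
\begin{equation}\label{eq:frozen}
 y^*\in B\in\mathcal B_k\quad\Longrightarrow\quad y\in F_{k-1}\cup W_k.
\end{equation}
If $y^*=y$, this is (ii). Otherwise, note that $y\in F_k$, so $y\notin W_j$ for $j>k$. Hence $y\in\{\rho\}\cup W_1\cup\dots\cup W_k$, as required.

\emph{Shielding.} Let $b=\eta/10$. The points $y^*$ are at least $\eps-8\eta=320b$ apart. Choose $N$ such that a sphere of radius $b$ has a $b/10$-dense subset of $N$ points. For each $y\in Y$, we move the points of $\phi^{-1}(y)$ to distinct positions in $\overline B(y^*,b)$, as follows. If $m(y)\le N$, the positions are arbitrary. If $m(y)>N$, then $N$ of the points form a $b/10$-dense subset of the bounding sphere, and the others, called \emph{inner}, are put in $B(y^*,b/10)$. The result $\PP'$ is a $2\eps$-perturbation of $\PP$.

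Let $\PP''$ be any $b/10$-perturbation of $\PP'$, and let $\mathcal C_y\subset\PP''$ be the cluster that comes from $\phi^{-1}(y)$. It lies in $B(y^*,2b)$ and equals $\PP''\cap B(y^*,3b)$. By Lemma~\ref{lem:ball}, it is connected in the Delaunay graph of $\PP''$.

Suppose $x\in\mathcal C_y$ is inner. Each point of the sphere of radius $b$ about $y^*$ is within $b/5$ of $\PP''$, and at least $4b/5$ from $x$. So the Voronoi cell of $x$ lies inside this sphere. Every neighbor of $x$ is therefore within $11b/5$ of $y^*$, and belongs to $\mathcal C_y$. Thus at most $N$ points of any cluster have a neighbor outside that cluster.

\emph{Conclusion.} Let $V_k$ be the component containing $\mathcal C_\rho$ of the Delaunay subgraph induced on $\bigcup\{\mathcal C_y:y\in F_{k-1}\cup W_k\}$. It is a union of clusters, so
\[
 |\dout V_k|\le N(|F_{k-1}|+|W_k|).
\]
Suppose that $B(z,r)\in\mathcal B_k$ captures two points $x,y\in W_k\cup\{\rho\}$. Then $B(z,r-2b)$ contains $\mathcal C_x$ and $\mathcal C_y$. By \eqref{eq:frozen}, it meets only clusters indexed by $F_{k-1}\cup W_k$. So $\mathcal C_x$ and $\mathcal C_y$ lie in the same component, by Lemma~\ref{lem:ball}. By (iii), $V_k$ therefore contains every cluster indexed by $U_k$. Now (i) gives $|\dout V_k|\le N|V_k|/k$ for all $k$, and $\PP''$ is not anchored nonamenable. As $\eps$ was arbitrary, the theorem follows.
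\end{proof}

\section{Density and vacancy}\label{sec:two}

We return to $\Hd$.

\begin{proof}[Proof of Theorem~\ref{thm:two}(1)]
Assume \eqref{eq:density}, and \eqref{eq:vacancy} with constant $M_0$. If some half-space were empty, then $\delta$ would tend to infinity along some ray from $\rho$. The tiles meeting long initial segments of this ray would violate \eqref{eq:vacancy}. So the limit set is full.

Let $V\ni\rho$ be finite and $M$-connected. For each pair $x\sim_My$ in $V$ choose a witness $z$, and let $U$ be the union of $V$ and all the segments $[x,z]$ and $[y,z]$. Then $J=\I(U)\in\mathcal L_A$. An occupied tile within $M_0$ of $\bigcup J$ is within $M_0+D$ of some $u\in U$, and this point has $\delta(u)\le M_0+2D$. By \eqref{eq:segment}, the tile is within bounded distance of $V$. So there are at most $C|\I(V)|$ such tiles. Conditions \eqref{eq:density} and \eqref{eq:vacancy} now give $|V|\le C|J|\le C'|\I(V)|$, which is \eqref{eq:holesM}.

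Finally assume \eqref{eq:holes}, and let $J\in\mathcal L_A$. Let $V$ consist of $\PP\cap\bigcup J$ and the points $\pi(z)$, where $z$ runs over the centers of the tiles of $J$. By \eqref{eq:near}, $V$ is $4D$-connected, and $|\I(V)|\le C|J|$. So \eqref{eq:holesM} gives \eqref{eq:density}.
\end{proof}

For the second part we show that, from a point far from $\PP$, one coarse step leads deep into any adjacent half-space.

\begin{lemma}\label{lem:deep}
Let $\PP$ have full limit set, let $H$ be an open half-space, and let $q\in\partial H$ satisfy $\delta(q)\geq5$. Then there is $y\in\PP$ with $y\sim_6\pi(q)$ and $B(y,\delta(q)-4)\subset H$.
\end{lemma}
\begin{proof}
In the upper half-space model, we may assume that $H=\{|v|<1\}$ and $q=(0,\dots,0,1)$. Let $\bar v$ be the reflection of $v$ in the plane $\{v_d=0\}$. The distance formula $e^{\dist(u,v)/2}=(|u-v|+|u-\bar v|)/(2\sqrt{u_dv_d})$ gives
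\begin{equation}\label{eq:formula}
 \frac{|u-\bar v|}{2\sqrt{u_dv_d}}\le e^{\dist(u,v)/2}\le\frac{|u-\bar v|}{\sqrt{u_dv_d}}.
\end{equation}

Pick $s\in\PP$ with $|s|<1/4$. The function $\dist(q,w)+\delta(q)-\delta(w)$ vanishes at $w=q$ and is at least $2\delta(q)$ at $w=s$. So it equals $6$ at some $w\in[q,s]$. Put $y=\pi(w)$. Then $w$ witnesses $y\sim_6\pi(q)$, and
\[
 \dist(y,s)\le\delta(w)+\dist(w,s)=\delta(q)+\dist(q,s)-6\le\dist(q,y)+\dist(q,s)-6.
\]
If $|y|\geq1/2$, then this and \eqref{eq:formula} would give
\[
 e^{-3}\geq\frac{|y-\bar s|}{2|y-\bar q|\,|s-\bar q|}\geq\frac{|y|-1/4}{\frac52(|y|+1)}\geq\frac1{15},
\]
which is false. So $|y|<1/2$. For $v\notin H$ we then have $|y-\bar v|\geq|v|/2$, and \eqref{eq:formula} yields
\[
 e^{\dist(y,v)/2}\geq\frac1{4\sqrt{y_d}}\geq\frac16e^{\dist(y,q)/2}.
\]
Hence $\dist(y,v)\geq\delta(q)-2\log6>\delta(q)-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
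Put $M_1=\max\{4D,2C_0,6\}$. We first construct, for every large $k$, a finite $M_1$-connected set $V_k\ni\rho$ and a subset $Y_k\subset V_k$ with $|Y_k|\geq c|V_k|$, such that the balls $B(y,4^k)$, $y\in Y_k$, are disjoint and do not contain $\rho$.

Let $M=4^k+C_0+4$. An occupied tile is within distance $M$ of only boundedly many tiles. Since the infimum in \eqref{eq:vacancy} is zero, there is $J\in\mathcal L_A$ in which at least half of the tiles are further than $M$ from $\PP$. Necessarily $|J|\geq M/D$. Apply Lemma~\ref{lem:halfspaces} to the centers of these tiles, and discard the half-space containing $\rho$ if there is one. For large $k$, at least $c|J|$ half-spaces $H_z$ remain, and $\delta(q_z)\geq4^k+4$ for each. Lemma~\ref{lem:deep} gives points $y_z\sim_6\pi(q_z)$ with $B(y_z,4^k)\subset H_z$. Let $Y_k$ be the set of these points. Let $V_k$ consist of $\rho$, of $Y_k$, of the points $\pi(q_z)$, and of the images under $\pi$ of all centers of tiles of $J$. Then $|V_k|\le4|J|$, and $V_k$ is $M_1$-connected by \eqref{eq:near}.

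We may assume that $\eps<1$. For each large $k$ and each $y\in Y_k$, add $2^k$ new points within $\eps/2$ of $y$. Those added at stage $k$ are at distance at least $4^k-1$ from $\rho$, so the result $\PP_1$ is a configuration.

If the union of an animal $J\in\mathcal L_A$ contains a point added near $y\in Y_k$ at stage $k$, then it joins this point to the complement of $B(y,4^k)$. So $J$ has at least $c4^k$ tiles inside that ball. As these balls are disjoint, $\bigcup J$ contains at most $C2^{-k}|J|$ points from stage $k$. Summing over $k$ shows that $\PP_1$ satisfies \eqref{eq:density}.

On the other hand, $\dist(\cdot,\PP_1)\geq\delta-1$. So $V_k$ together with the points from stage $k$ is $(M_1+1)$-connected in $\PP_1$. This set has at least $c2^k|V_k|$ points and meets at most $C|V_k|$ tiles. Hence $\PP_1$ violates \eqref{eq:holes}. By Theorem~\ref{thm:main}(2), some $\eps/2$-perturbation of $\PP_1$ is not anchored nonamenable. It still satisfies \eqref{eq:density}, as one sees by enlarging each animal by the tiles that meet its $1$-neighborhood.
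\end{proof}

The following construction will be used twice, and is valid in every $\M$.

\begin{lemma}\label{lem:rays}
Suppose that a configuration $\PP$ agrees with a maximal $1$-separated subset of $\M$ outside a union of balls $B(z_n,R_n)$, where the balls $B(z_n,R_n+1)$ are disjoint. Then every configuration at finite Hausdorff distance from $\PP$ has full limit set and bounded Voronoi cells.
\end{lemma}
\begin{proof}
The distance to such a configuration is bounded outside $\bigcup_nB(z_n,R_n+1)$. A geodesic ray is connected and unbounded, so it is not covered by disjoint bounded open sets. Hence along every ray the distance to the configuration has finite lower limit. This shows that the limit set is full. An unbounded cell would contain a ray from its nucleus, along which this distance tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Take a maximal $1$-separated set containing $\rho$, and let $z_k$ be at distance $10k^2$ from $\rho$ on a fixed ray. Delete the points in the balls $B(z_k,k)$. By Lemma~\ref{lem:rays} and Theorem~\ref{thm:main}, what remains has bounded cells and is anchored nonamenable. The animal $\I([\rho,z_k]\cup B(z_k,k/2))$ has at least $ce^{k/2}$ tiles. For fixed $M$, only $O(k^2)$ occupied tiles are within distance $M$ of it. So \eqref{eq:vacancy} fails.

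(b) Apply Theorem~\ref{thm:two}(2) and Lemma~\ref{lem:rays} to the configuration in (a).

(c) We choose inductively finite subsets $\PP_k$ of the spheres of radius $k\geq1$ about $o$. For $x\in\PP_k$, let $x'$ be its radial projection to the next sphere. Consider a closed ball internally tangent to that sphere at $x'$, with diameter slightly larger than $1$. It has $x$ in its interior and contains no other point of $\PP_1\cup\dots\cup\PP_k$. The same is true when $x'$ is replaced by any point $y$ of the same sphere that is close enough to $x'$. If such a $y$ is put in $\PP_{k+1}$, then $x$ and $y$ are the only points of $\PP=\bigcup_j\PP_j$ in the ball. They are then adjacent by Lemma~\ref{lem:ball}, whatever the other choices are.

Give each $x\in\PP_k$ two such children in $\PP_{k+1}$, with different points having different children. Add further points so that each $\PP_k$ is $1$-dense in its sphere and $|\PP_k|\geq e^{k^2}$. Then $\PP$ is coarsely dense, so its cells are bounded, and it violates \eqref{eq:density}. For any finite $V$, the children of $V\setminus\dout V$ lie in $V$. Hence $|\dout V|\geq|V|/2$.
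\end{proof}

\section{Application to point processes}\label{sec:ppp}

We first check that the assumption on the limit set costs nothing in the stationary setting.

\begin{lemma}\label{lem:stationary}
An almost surely nonempty point process on $\Hd$ with isometry-invariant law has full limit set almost surely.
\end{lemma}
\begin{proof}
All open half-spaces are empty with the same probability. An increasing sequence of them exhausts $\Hd$, so this probability is $0$. It is enough to test countably many half-spaces.
\end{proof}

For example, by Proposition~\ref{prop:boundary}, every such process that is coarsely discrete has a nonamenable Delaunay graph, however large its holes are.

We turn to Theorem~\ref{thm:ppp}. We use only two properties of $\Pi$:
\begin{equation}\label{eq:process}
 \Prob[\Pi\cap W=\emptyset]\le e^{-\mu(W)},\qquad \Exp\prod_{x\in\Pi}(1+g(x))\le\exp\int g\,d\mu,
\end{equation}
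for Borel $W$ and bounded $g\geq0$ of compact support. They are equalities for a Poisson process. For a determinantal process, the first holds because the number of points in a bounded set is a sum of independent Bernoulli variables \cite{HKPV}. The second follows on expanding the product and bounding the correlation functions by Hadamard's inequality.

Position $\Gamma$ so that $o$ is the center of a tile $O$, and let $\mathcal L_O$ be the family of animals containing $O$. For a tile $B$ and a set of tiles $J$, put
\[
 t_B=\max\{1,\dist(o,B)\},\qquad L_B=L(t_B),\qquad w(J)=\sum_{B\in J}\frac1{L_B}.
\]
Gaps in $\Pi$ near $B$ have length of order $L_B$, so the weight $w$ will play the role that cardinality plays in \eqref{eq:density} and \eqref{eq:vacancy}. By concavity, $L(t)/t$ is nonincreasing. Below, $O(1)$ denotes a finite, possibly random quantity that does not depend on the sets $J$ and $V$.

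\begin{lemma}\label{lem:weights}
There is $C_2$, depending only on $\Gamma$, with the following property. If numbers $a_B\geq0$ satisfy $\sum_{B\in J}a_B\le\kappa|J|+O(1)$ for all $J\in\mathcal L_O$, then
\[
 \sum_{B\in J}\frac{a_B}{L_B}\le C_2\kappa\, w(J)+O(1)\qquad\text{for all }J\in\mathcal L_O.
\]
\end{lemma}
\begin{proof}
Join the centers of the tiles of $J$ by a tree rooted at $o$, made of segments of length at most $2D$. For $R\geq1$, project the tree radially to $\overline B(o,R+D)$. At distance $t>R+D$ from $o$, this multiplies lengths by at most $\sinh(R+D)/\sinh t\le e^{R+D-t}$. The tiles meeting the projected tree form an animal that contains every $B\in J$ with $t_B\le R$. Therefore
\[
 \sum_{B\in J,\ t_B\le R}a_B\le C\kappa\sum_{B\in J}\min\{1,e^{R-t_B}\}+O(1),
\]
uniformly in $R\in[1,\infty]$. Integrate this against the measure $\sigma$ on $[1,\infty]$ given by $\sigma([t,\infty])=1/L(t)$. The left side becomes $\sum_{B\in J}a_B/L_B$. For $1\le s\le t$ we have $L(t)/L(s)\le t/s\le1+t-s$. Hence, for $t\geq1$,
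\[
 \int\min\{1,e^{R-t}\}\,d\sigma(R)\le\sum_{j\geq0}\frac{e^{-j}}{L(\max\{1,t-j-1\})}\le\frac1{L(t)}\sum_{j\geq0}(j+2)e^{-j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppp}]
Since $\mu$ is radial and infinite, it gives infinite mass to every half-space. So the limit set is almost surely full. By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:boundary}, it remains to show that almost surely, for each $M$,
\begin{equation}\label{eq:goal}
 |V|\le C(d,\lambda,M)\,|\I(V)|+O(1)\qquad\text{for all finite $M$-connected }V\ni\rho.
\end{equation}
There is $\Delta$ such that $\mathcal L_O$ has at most $\Delta^n$ members of size $n$.

\emph{Density.} By \eqref{eq:process}, applied with $1+g(x)=e^{L(\dist(o,x))}$ on $\bigcup J$,
\[
 \Exp\exp\Bigl(\sum_{x\in\Pi\cap\bigcup J}L(\dist(o,x))\Bigr)\le e^{\lambda\Vol(O)|J|}.
\]
Almost surely no point of $\Pi$ lies in two tiles. Markov's inequality and the Borel--Cantelli lemma thus give $\sum_{B\in J}L_B|\Pi\cap B|\le C|J|+O(1)$ for all $J\in\mathcal L_O$. By Lemma~\ref{lem:weights},
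\begin{equation}\label{eq:wdensity}
 |\Pi\cap\textstyle\bigcup J|\le Cw(J)+O(1).
\end{equation}

\emph{Vacancy.} Let $K\geq\max\{6,3C_0,D\}$. Call a tile $B$ \emph{bad} if $KL_B\le t_B/3$ and $\dist(B,\Pi)>KL_B$. Given a finite set $F$ of tiles with $KL_B\le t_B/3$, apply Lemma~\ref{lem:halfspaces} to their centers. In the half-space $H_x$ belonging to the center $x$ of $B$, take the ball of radius $KL_B/3$ tangent to $\partial H_x$ at $q_x$. This ball lies within distance $KL_B$ of $B$, so it is empty if $B$ is bad. It also lies within distance $2t_B$ of $o$, so its $\mu$-measure is at least $c\lambda e^{(K/3-2)L_B}\geq c\lambda e^{K/3-2}$. These balls are disjoint. By \eqref{eq:process},
\[
 \Prob[\text{all tiles of $F$ are bad}]\le\exp(-c\lambda e^{K/3}|F|).
\]
There are at most $(2\Delta)^n$ pairs $F\subset J$ with $J\in\mathcal L_O$ and $|J|=n$. So we can fix $K=K(d,\lambda)$ such that, almost surely, each $J\in\mathcal L_O$ has at most $|J|/(2C_2)+O(1)$ bad tiles. By Lemma~\ref{lem:weights},
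\begin{equation}\label{eq:wvacancy}
 w(\{B\in J:B\text{ bad}\})\le\tfrac12w(J)+O(1).
\end{equation}

\emph{Fast decay.} Suppose that $\lim_{t\to\infty}L(t)/t\geq1/(3K)$. Then $\mu(B)\le Ce^{-t_B/(3K)}$. Taking $g=\mathbf 1_B/\mu(B)$ in \eqref{eq:process} gives $\Prob[|\Pi\cap B|\geq k]\le e\mu(B)^k$. For $k=\lceil3Kd\rceil$ this is summable over $\Gamma$. So all but finitely many tiles contain fewer than $k$ points, and \eqref{eq:goal} follows.

\emph{Slow decay.} Otherwise $KL_B\le t_B/3$ for all but finitely many tiles. Let $V\ni\rho$ be finite and $M$-connected, and take a spanning tree on $\I(V)$ as in the proof of Lemma~\ref{lem:equiv}. Each of its edges gives a pair $x\sim_My$ with a witness $z$, and so two segments $[x,z]$ and $[y,z]$. Let $J\in\mathcal L_O$ consist of $\I(V)$, the tiles meeting these segments, and the tiles meeting $[o,\rho]$.

Suppose that a tile $B$ which is not bad meets $[x,z]$ at $u$. Apart from finitely many exceptional tiles, which do not depend on $V$, \eqref{eq:segment} gives
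\[
 \dist(x,u)\le KL_B+D+M\qquad\text{and so}\qquad|\dist(o,x)-t_B|\le t_B/2.
\]
Hence $L_x:=L(\dist(o,x))$ lies between $L_B/2$ and $2L_B$. Thus $B$ has weight at most $2/L_x$, and it meets the initial piece of $[x,z]$ of length $2KL_x+D+M$. The total weight of such tiles is at most $C(K+M)$ for each segment. With \eqref{eq:wvacancy}, we obtain
\[
 w(J)\le C(K+M)|\I(V)|+\tfrac12w(J)+O(1).
\]
Together with \eqref{eq:wdensity}, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:fails}
Suppose that $L$ is unbounded, and let $J_n$ be the set of tiles meeting the first $n$ units of a fixed ray. For each $M$, the expected number of occupied tiles within distance $M$ of $\bigcup J_n$ is $o(n)$. By Fatou's lemma, \eqref{eq:vacancy} fails almost surely.
\end{remark}

\section{Symmetric spaces of arbitrary rank}\label{sec:rank}

Write $\M=G/K$ with base point $o$. Let $\mathfrak a\cong\R^r$ be the tangent space of a maximal flat through $o$, and let $\mathfrak a^+$ be a closed Weyl chamber. Let $\chi=\sum_{\alpha>0}m_\alpha\alpha$ be the sum of the positive roots with their multiplicities, which is positive on $\mathfrak a^+\setminus\{0\}$. Let $N$ be the nilpotent subgroup generated by the negative root spaces. We use the following standard facts; see \cite{Eberlein}, \cite[Chapters I and IV]{Helgason} and \cite[Chapters V and VII]{Knapp}.

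\begin{enumerate}
\item[(F1)] Each $x\in\M$ is $ne^Ho$ for unique $n\in N$ and $H=H(x)\in\mathfrak a$. It also lies in $Ke^Ho$ for a unique $H=\kappa(x)\in\mathfrak a^+$. Both maps $H$ and $\kappa$ are $1$-Lipschitz. The image of the volume under $\kappa$ has density proportional to $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(H)$.
\item[(F2)] The $G$-orbit of the boundary point dual to $\chi$ (the Furstenberg boundary) carries a $K$-invariant probability measure $\nu_o$. The measures $\nu_{go}=g_*\nu_o$ satisfy $\frac{d\nu_x}{d\nu_o}(\xi)=e^{-|\chi|b_\xi(x)}$.
\item[(F3)] A subset of this orbit of full measure is identified with $N$. On it, $ne^H$ acts by $u\mapsto ne^Hue^{-H}$, which multiplies Haar measure by $e^{-\chi(H)}$. The density $f_x$ of $\nu_x$ with respect to Haar measure is positive and continuous.
\item[(F4)] (Harish-Chandra's estimate.) We have $\int_N\sqrt{f_xf_y}\le Ce^{-c\,\dist(x,y)}$.
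\end{enumerate}

\begin{proposition}\label{prop:rank}
There is $C$ such that, for every $\PP\subset\M$ with full limit set and every finite $V\subset\PP$,
\[
 |\I(V)|\le C|\dout V|\log^{r-1}(1+|\dout V|).
\]
\end{proposition}
\begin{proof}
Assume that $V\neq\emptyset$. Put $T=\dout V$, and let $V_0$ be a maximal $1$-separated subset of $V$, so that $|\I(V)|\le C|V_0|$. Let $h(x)$ be the orthogonal projection of $H(x)$ to $\ker\chi\cong\R^{r-1}$. Partition $\ker\chi$ into unit cubes $Q$, and put $V_Q=\{x\in V_0:h(x)\in Q\}$. We claim that
\begin{equation}\label{eq:tube}
 |V_Q|\le C\int_N\max_{x\in V_Q}f_x.
\end{equation}

Fix a compact neighborhood $U$ of the identity in $N$. For $x=ne^Ho$, put $U_x=ne^HUe^{-H}$. By (F3), $\nu_x(U_x)=\nu_o(U)>0$, and on $U_x$ the function $f_x$ is within constant factors of $e^{\chi(H(x))}$. If $v\in U_x$, then $ve^{H(x)}o\in ne^{H(x)}Uo$, so $x$ is within bounded distance of $ve^{H(x)}o$.

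Fix $v\in N$ and an integer $j$, and consider the points $x\in V_Q$ with $v\in U_x$ and $j\le\chi(H(x))<j+1$. Their values $H(x)$ lie in a set of bounded diameter. So the points themselves do, and there are boundedly many of them. Summing a geometric series in $j$, we find
\[
 \sum_{x\in V_Q}f_x(v)\mathbf 1_{U_x}(v)\le C\max_{x\in V_Q}f_x(v).
\]
Integration over $v$ gives \eqref{eq:tube}.

For $s>0$, let $T_Q$ be the set of $p\in T$ with $h(p)$ within distance $s$ of $Q$. By Lemma~\ref{lem:max} and (F2), $f_x\le\max_{p\in T}f_p$ for all $x\in V$. Therefore
\[
 \max_{x\in V_Q}f_x\le\sum_{p\in T_Q}f_p+\sum_{x\in V_Q}\sum_{p\in T\setminus T_Q}\sqrt{f_xf_p}.
\]
In the double sum, $\dist(x,p)\geq s$ by (F1). So \eqref{eq:tube} and (F4) give
\[
 |V_Q|\le C|T_Q|+C|V_Q|\,|T|e^{-cs}.
\]
Take $s=C'\log(1+|T|)$, with $C'$ so large that the last term is at most $|V_Q|/2$. Each $p\in T$ belongs to at most $C(1+s)^{r-1}$ of the sets $T_Q$. Summing over $Q$ completes the proof.
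\end{proof}

To see that the logarithm is needed, we enclose a large set by a few $K$-orbits.

\begin{lemma}\label{lem:gadget}
For all large $t$ there are finite $1$-separated sets $E_t,T_t\subset\M$ with $|E_t|\geq ct^{r-1}e^t$ and $|T_t|\le Ce^t$, such that $\dist(z,T_t)<\dist(z,E_t)$ for all $z$ outside a bounded set.
\end{lemma}
\begin{proof}
Let $H_1,\dots,H_r$ span the edges of the simplicial cone $\mathfrak a^+$, normalized by $\chi(H_i)=1$. For a unit vector $u\in\mathfrak a^+$, put $m(u)=\max_i\langle u,H_i\rangle$. This is positive, because $u$ is a nonnegative combination of the $H_i$. By compactness, $m(u)\geq m_0>0$. Put $t'=t+2/m_0$, and let $E_t$ and $T_t$ be maximal $1$-separated subsets of
\[
 \{x:\chi(\kappa(x))\le t\}\qquad\text{and}\qquad\bigcup_{i=1}^rKe^{t'H_i}o,
\]
respectively.

The density in (F1) is at most $Ce^{\chi(H)}$, and it is at least $ce^{\chi(H)}$ where all positive roots are at least $1$. The part of the slab $\{t-1\le\chi\le t\}$ on which the latter holds has Lebesgue measure at least $ct^{r-1}$. This gives the bound on $|E_t|$. The $1$-neighborhood of $T_t$ is mapped by $\kappa$ into the unit balls about the points $t'H_i$, so its volume is at most $Ce^t$. This gives the bound on $|T_t|$.

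Let $z=ke^{su}o$, with $k\in K$ and $u\in\mathfrak a^+$ a unit vector. For $x\in E_t$, the vector $\kappa(x)$ is in the convex hull of $0,tH_1,\dots,tH_r$. Hence
\[
 \dist(z,x)\geq|su-\kappa(x)|\geq s-t\,m(u).
\]
On the other hand, as $s\to\infty$, uniformly in $k$ and $u$,
\[
 \dist(z,T_t)\le\min_i|su-t'H_i|+1=s-t'm(u)+1+o(1)\le s-t\,m(u)-1+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Part (2) follows from Proposition~\ref{prop:rank} and Lemma~\ref{lem:equiv}. For $r=1$ these two results also give the first half of Theorem~\ref{thm:main}, and Section~\ref{sec:perturb} gives the second. This proves (1).

For (3), choose $s_t$ so that $B(o,s_t)$ contains $E_t$, $T_t$ and the bounded set in Lemma~\ref{lem:gadget}. In any configuration containing $E_t\cup T_t$, the cells of the points of $E_t$ lie in $B(o,s_t)$. Their Delaunay neighbors therefore lie in $B(o,3s_t)$.

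Start with a maximal $1$-separated set containing $\rho$, and fix a unit speed ray $\gamma$ from $\rho$. For a sequence $t_n\to\infty$ to be chosen, put
\[
 R_n=3s_{t_n}+2,\qquad \ell_1=10,\qquad\ell_{n+1}=\ell_n+2R_n+10,\qquad z_n=\gamma(\ell_n+R_n).
\]
Delete all points in $B(z_n,R_n)$. In their place, insert the point $p_n=\gamma(\ell_n+1)$ and the image of $E_{t_n}\cup T_{t_n}$ under an isometry taking $o$ to $z_n$. The resulting configuration $\PP$ is a union of four $1$-separated sets, so it is coarsely discrete. By Lemma~\ref{lem:rays}, it has full limit set and bounded cells. The number of its points in $\overline B(\rho,\ell_n+1)$ is bounded in terms of $\ell_n$ alone. Since $\ell_n$ depends only on $t_1,\dots,t_{n-1}$, we can choose $t_n$ so that this number is at most $e^{t_n}$.

Let $V_n$ be the set of points of $\PP$ in $\overline B(\rho,\ell_n+1)\cup B(z_n,R_n)$. Both balls contain $p_n$, so $V_n$ is connected by Lemma~\ref{lem:ball}. No point of the copy of $E_{t_n}$ has a neighbor outside $V_n$. Hence $|\dout V_n|\le Ce^{t_n}$, while $|V_n|\geq ct_n^{r-1}e^{t_n}$. The last inequality implies that $|V_n|/\log^{r-1}|V_n|\geq ce^{t_n}$, which proves (3).
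\end{proof}

\end{document}
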